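# Dehn surgery on knots of bridge distance at least three

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let K ⊂ S³ be a knot with a bridge sphere meeting it in 2b ≥ 6 points. The *distance* d of the bridge sphere is the distance, in the curve graph of the punctured sphere, between the boundaries of compressing discs on its two sides. The invariant d_C(K) of [1] is the supremum of d over bridge spheres realizing the bridge number. Write K(r) for the result of r-surgery.

To my knowledge, the best previous results relating d to surgery are those of Blair, Campisi, Johnson, Taylor and Tomova [1, 2]. The table compares the conditions that exclude each type of non-trivial surgery. Its rows correspond to parts (1)–(4) of the Main Theorem of [1].

| Surgery | Excluded in [1] when | Excluded here when |
|---|---|---|
| reducible | d ≥ 5, or d ≥ 3 and b ≥ 6 | d ≥ 3 |
| toroidal | d ≥ 5, or d ≥ 3 and b ≥ 7 | d ≥ 3 |
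| lens space | d ≥ 5 | d ≥ 3 |
| small Seifert fibered | d ≥ 7 | d ≥ 4, or d ≥ 3 and b ≥ 5 |

The paper [1] also excludes all non-hyperbolic surgeries when d ≥ 3, b ≥ 9 and the tunnel number is at least two. As noted there, Grove's work [5] already removes the restriction on bridge number in the first row. The other three rows are new.

**Theorem A.** *Suppose K ⊂ S³ has a bridge sphere with b ≥ 3 bridges and distance d ≥ 3. Let r be a non-meridional slope.*

1. *K(r) is irreducible and atoroidal, and its Heegaard genus is at least 2.*
2. *If K(r) has Heegaard genus 2, then d = 3, b ≤ 4 and r is an integer.*

*In particular, if d ≥ 4, or b ≥ 5, or r is not an integer, then K(r) is hyperbolic and has Heegaard genus at least 3.*

The bridge sphere need not be minimal. The threshold d ≥ 3 in (1) is optimal (Section 7). The proof rests on two further new results.

**Theorem B.** *Suppose b ≥ 3 and d ≥ 3. Let S be a connected orientable essential surface of genus g in the exterior of K. Suppose it has n ≥ 1 boundary components, whose slope meets the meridian Δ ≥ 1 times. Then*

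$$\Delta b\le 2+\frac{4g-4}{n}.$$

*In particular b ≤ 4g(K) − 2, where g(K) is the Seifert genus.*

The corresponding results in [1, 2] have Δ(b − 4) on the left, and b ≤ 4g(K) + 2.

**Theorem C.** *If the exterior of K has a Heegaard splitting of genus 2, then every bridge sphere for K with b ≥ 3 has d ≤ 2.*

The previous bound was d ≤ 4, due to Tomova [10]. The bound 2 is optimal.

I do not decide whether integral small Seifert fibered surgeries occur when d = 3 and b ∈ {3, 4}. Parts (5)–(7) of the Main Theorem of [1] concern other ambient manifolds and are not treated here.

The sweepout methods come from Gabai [3] and Rubinstein–Scharlemann [8]. The idea of charging changed intersection arcs to Euler characteristic comes from [1]. The labelling in Section 6 is inspired by Johnson's spanning and splitting [7]. The main new points are Lemmas 1 and 2, which remove the loss of four bridges in [1], and the parity argument of Section 6.

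## 2. Arcs close to the disc sets

Assume from now on that b ≥ 3 and d ≥ 3.

Let E be the exterior of K. The punctured bridge sphere T splits E into handlebodies V and W. We call the components of ∂T *punctures*. Each strand of K below T gives an annulus of V ∩ ∂E, called its *tube*. A simple closed curve in T is *trivial* if it bounds a disc, *peripheral* if it is parallel to a puncture, and *essential* otherwise.

Arcs in T are properly embedded. An arc is *trivial* if it cuts off a disc, and is a *loop* if both ends lie on one puncture. For an arc c, let N(c) be a regular neighbourhood, in the unpunctured sphere, of c and the filled-in punctures at its ends.

A *lower disc* is a compressing disc for T in V or a bridge disc in V. The boundary of a bridge disc consists of one arc in T and one spanning arc of a tube. The intersection of a lower disc with T is its *trace*. If a lower trace α is an arc, then ∂N(α) bounds a compressing disc in V.

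We use three more definitions.

- An essential curve is *V-near* if it can be isotoped off the boundary of some compressing disc in V.
- An arc *avoids* a lower trace α if it can be isotoped off α and, when α is an arc, does not join the same two punctures as α.
- A *V-arc* is a non-trivial arc that avoids some lower trace.

Define upper discs, W-near curves and W-arcs in the same way. Since d ≥ 3,

$$\text{no curve is both }V\text{-near and }W\text{-near.}\tag{1}$$

**Lemma 1.**

(a) *If c is a V-arc, some essential component of ∂N(c) is V-near. The same holds for W.*

(b) *No lower trace is disjoint from an upper trace.*

(c) *No arc is both a V-arc and a W-arc.*

(d) *If d ≥ 4, a V-arc and a W-arc that are disjoint have ends on a common puncture.*

*Proof.* (a) Let c avoid α, and make them disjoint. Suppose first that c is not a loop. If c and α share no puncture, then ∂N(c) misses the compressing curve α or ∂N(α).

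Otherwise they share exactly one puncture p. Since b ≥ 3, some lower strand has no end at either puncture of c. Choose a bridge disc for that strand, with trace α′, disjoint from the bridge disc with trace α. Take the point of α′ ∩ c nearest to p along c. From that point, band the bridge disc along c to the compressing disc bounded by ∂N(α). This removes the intersection point and keeps the two bridge discs disjoint. Repeating, we get a trace α″ disjoint from c and sharing no puncture with it. Then ∂N(α″) misses ∂N(c).

Now let c be a loop at a puncture z. It separates T. Consider the side not containing α. If this side contains at least two punctures other than z, the component of ∂N(c) on this side is essential and misses α, so it is V-near. If it contains just one, u, then an arc from z to u on this side avoids α. The curve surrounding that arc is V-near by the first case, and it is isotopic to the other component of ∂N(c).

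(b) Suppose α and β are disjoint lower and upper traces. If they share no puncture, then d ≤ 1. They cannot share two punctures, because K is connected and b > 1. If they share one, the curve surrounding α ∪ β encloses three punctures. It is essential and contradicts (1).

(c) For a non-loop this follows from (a) and (1). Suppose a non-trivial loop c at z is disjoint from a lower trace α and from an upper trace β. By (b), these lie on the same side of c. The other side contains a puncture u ≠ z. An arc from z to u on that side is a non-loop avoiding both α and β, a contradiction.

(d) Otherwise the curves given by (a) are disjoint, and d ≤ 3. ∎

## 3. Counting arcs

Let F be a compact orientable surface, properly embedded in V, that meets the tubes only in spanning arcs. The *arcs of F* are the arc components of F ∩ T. For a component Φ of F, let k(Φ) be its number of arcs. Put

$$\|F\|=\sum_{\Phi}\max\{0,\;k(\Phi)-2\chi(\Phi)\}.$$

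The components with k − 2χ < 0 are spheres, discs bounded by trivial curves of T, and lower discs.

**Lemma 2.** *Suppose no component of F is a lower disc. If p and q are the ends of a lower strand, at most ‖F‖ arcs of F join p to q.*

*Proof.* We check this for each component Φ. It is clear if χ(Φ) ≤ 0 or if no arc of Φ joins p to q. So let Φ be a disc with k ≥ 2 arcs, at least one joining p to q. We must find two arcs of Φ that do not join p to q.

Suppose all its arcs join p to q. Then ∂Φ runs k times along the tube of the strand, always in the same direction. The exterior of this single strand in the lower ball is a solid torus, and the core of the tube is a longitude. The boundary of a properly embedded disc in a solid torus meets a longitude algebraically 0 or ±1 times. This contradicts k ≥ 2.

Suppose exactly one arc c does not join p to q. Each passage of ∂Φ along the tube has one end at p and one at q. So the arcs of Φ have equally many ends at p and at q, and hence c has no end at either. The next arc along ∂Φ then starts at a puncture other than p and q, so it is c again. Thus k = 1, a contradiction. ∎

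**Lemma 3.** *Suppose no component of F is a lower disc. Then there is a lower trace α that is avoided by all but at most ‖F‖ arcs of F.*

*Proof.* Take a compressing disc D in V transverse to F. Remove components of D ∩ F one at a time by surgering F along innermost or outermost subdiscs of D. The first kind of surgery is a compression. We call the second kind a *cut*. A cut changes F ∩ T by a band move. Because F is two-sided, the new 1-manifold can be isotoped off the old one.

Stop at the first surface F′ that either misses D or would acquire a lower disc component at the next surgery. Let α be ∂D or the trace of that component, respectively. Then α can be isotoped off F′ ∩ T.

Consider the surgeries leading from F to F′. None produces a lower disc.

- A compression changes no arc and does not increase the norm.
- Suppose a cut produces a disc bounded by a trivial curve. It does not increase the norm. If its band touches an arc, it splits that trivial curve off the arc. So it changes no isotopy class of arcs.
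- Call any other cut *effective*. It preserves the total number of arcs and raises χ by one, and all components involved have k − 2χ ≥ 0. So it lowers the norm by 2. Its band touches at most two arcs.

Suppose there are ν effective cuts. Call an arc of F *lost* if an effective cut touches it, and *surviving* otherwise. At most 2ν arcs are lost. A surviving arc avoids α unless α is an arc joining the same punctures. By Lemma 2, the number of arcs of F′ joining those punctures is at most

$$\|F'\|\le\|F\|-2\nu. \tag{2}$$

Adding the two bounds proves the lemma. ∎

## 4. The main inequality

The knot K is non-trivial by Theorem C, whose proof in Section 6 is independent of Sections 3–5. Thus ∂E is incompressible.

Let S ⊂ E be a connected orientable properly embedded surface with n ≥ 1 boundary components of slope r. Suppose r meets the meridian Δ ≥ 1 times, and put w = nΔ. Let K* ⊂ K(r) be the core of the filling torus. Call S *admissible* if one of the following holds.

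- S is incompressible and boundary-incompressible.
- S is the intersection with E of a bridge surface for (K(r), K*), and is *strongly ∂-irreducible*: every compressing or bridge disc on one side meets every such disc on the other side.

In the second case n ≥ 2.

**Lemma 4.** *An admissible surface S has positions transverse to T, with intersections P₀, …, P_m ⊂ T, such that:*

(i) *Each P_i has w arc ends at each puncture, hence bw arcs. Any component of P_i that is trivial in T is a circle that is trivial in S.*

(ii) *P₀ contains a lower trace, and P_m contains an upper trace.*

(iii) *Up to isotopy, either P_i and P_{i+1} are disjoint and differ in at most two arcs, or w ≥ 2 and they differ in at most three arcs.*

*Proof.* Sweep out E by copies T_t of T, for 0 < t < 1, running from a spine of V to a spine of W. As in [1, §3], the spines include a meridian on each tube. Make ∂S and all ∂T_t geodesic in a flat metric on ∂E. They then intersect minimally. Since ∂E is incompressible, no intersection arc is trivial in both surfaces. For t near 0 or 1, the surface S contains small bridge discs where ∂S crosses the spines. This will give (ii).

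Suppose a transverse intersection S ∩ T_t has a component that is trivial in T_t but not in S. Choose an innermost or outermost such component in T_t. The interior of its disc meets S only in circles trivial in S, and these can be removed by disc exchanges. So the component is the trace on S of a compressing or boundary-compressing disc for S. When S is a bridge surface, the latter is a bridge disc.

In the first admissible case this cannot happen. Make t a Morse function on S with distinct critical values, and take one level from each interval of regular values. This proves the lemma in that case.

In the second case take a second sweepout S_s, with geodesic boundaries, in general position with the first ([8], [1, §6]). For each s, the function t has finitely many critical points on S_s. A level contains at most two, and if it contains two they are non-degenerate.

Let X be the set of s for which some transverse intersection S_s ∩ T_t contains the trace of a compressing or bridge disc below S_s. Define Y using discs above S_s. These sets are open, and they contain the values near 0 and near 1 respectively. They are disjoint by strong ∂-irreducibility, because level components on S_s are equal or disjoint. Choose s in neither set and put S = S_s. By the second paragraph, (i) holds at every regular level.

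Suppose two critical points lie in one level. If they lie in different components of the level set, separate their heights slightly. Each component of the new intermediate level is parallel to a component of a neighbouring level, so (i) persists. If they lie in the same component, that component is a connected graph with two 4-valent vertices. It has at most six ends, so at most three arcs change. This proves (iii). ∎

Call P_i *low* if it contains a lower trace, *high* if it contains an upper trace, and *neutral* otherwise. If P_i contains a lower trace α, at most w of its arcs join the same punctures as α. Hence

$$\text{a low position has at least }(b-1)w\ \ V\text{-arcs}, \tag{3}$$

and similarly for high positions and W-arcs.

In a neutral position, remove the trivial circles by an isotopy of S. This changes no arc. Every component of S ∩ V and S ∩ W then has k − 2χ ≥ 0. Since χ(S ∩ V) + χ(S ∩ W) = χ(S) + bw, we obtain

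$$\|S\cap V\|+\|S\cap W\|=-2\chi(S). \tag{4}$$

**Proposition 5.** *If S is admissible of genus g, then Δb ≤ 2 + (4g − 4)/n.*

*Proof.* We first find a neutral position. No position is both low and high, by Lemma 1(b). So if none is neutral, some P_i contains a lower trace α while P_{i+1} contains an upper trace β. By Lemma 1(b), the second alternative of (iii) holds, and neither α nor β belongs to both positions.

The two positions have at least 3w − 3 arcs in common. At most w − 1 of these fail to avoid α, since α is not among them. Likewise at most w − 1 fail to avoid β. As w ≥ 2, some common arc avoids both. This contradicts Lemma 1(c).

In a neutral position, each of the bw arcs fails to be a V-arc or fails to be a W-arc. Lemma 3 and (4) give

$$bn\Delta\le\|S\cap V\|+\|S\cap W\|=2n+4g-4. \qquad ∎$$

This proves Theorem B. Its last statement follows by taking a minimal genus Seifert surface.

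## 5. Surfaces of genus two

**Proposition 6.** *If there is an admissible surface of genus 2 with n ≥ 2, then d = 3.*

*Proof.* Suppose d ≥ 4, and take the positions of Lemma 4. Call two distinct arcs of a position *neighbours* if they have ends on a common puncture. An arc has at most 2w − 2 neighbours. By Lemma 1(c) and (d), every V-arc is a neighbour of every W-arc.

**Step 1: reduction to one configuration.** Call a position *V-heavy* if it has at least (b − 1)w V-arcs, and define *W-heavy* similarly. By (3), P₀ is V-heavy and P_m is W-heavy.

A V-heavy position and its successor each have at least 2w − 3 ≥ 1 V-arcs. So each has at most 2w − 2 W-arcs, and neither is W-heavy. Hence some position P is neither V-heavy nor W-heavy. By (3) it is neutral.

Let P have ℓ V-arcs and u W-arcs. By Lemma 3 and (4),

$$\ell+u\ge 2bw-2n-4\ge(b-1)w.$$

The second inequality holds because (b + 1)w ≥ 4n ≥ 2n + 4. Both ℓ and u are less than (b − 1)w, so both are positive. Therefore both are at most 2w − 2.

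The first inequality now gives (b − 2)w ≤ n. It follows that b = 3, w = n and ℓ = u = 2w − 2. Every V-arc thus has 2w − 2 distinct neighbours, all of them W-arcs, and conversely. If w ≥ 3, two W-arcs at one end of a V-arc would be neighbours of each other. So w = 2.

Consequently four arcs form a cycle c₁, c₂, c₃, c₄ through four punctures, where c₁, c₃ are the V-arcs and c₂, c₄ are the W-arcs. The other two arcs f, f′ have their ends on the remaining punctures y, z. They cannot be loops, because one of two such loops would be trivial. So both join y to z. Finally, Lemma 3 and (4) give ‖S ∩ V‖ = ‖S ∩ W‖ = 4.

**Step 2: a lower strand joins y to z.** Run the proof of Lemma 3 on F = S ∩ V. None of c₂, c₄, f, f′ avoids α, so all the estimates in that proof are equalities. This has two consequences.

- Each effective cut bands together two previously untouched members of {c₂, c₄, f, f′}.
- The arcs of F′ that fail to avoid α are exactly the surviving members of this set, and they all join the ends of α.

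In particular ν is 1 or 2.

Suppose the first effective cut bands f or f′ to c₂. It produces an arc from y or z to a puncture of c₂. This arc persists in F′ and avoids α, so it is a V-arc. It is disjoint from c₄ and shares no puncture with it, contradicting Lemma 1(d). The same argument applies with c₂ and c₄ exchanged. So the first effective cut bands c₂ to c₄, or f to f′.

If ν = 1, the two survivors join the ends of α. They cannot be c₂ and c₄, which have different ends. So they are f and f′, and α joins y to z.

If ν = 2, both of these cuts occur. Since f ∪ f′ separates T, banding f to f′ produces a loop at y and a loop at z. The other four arcs of F′ are not loops. By (2), ‖F′‖ = 0, so the component containing the loop at y is a disc with exactly two arcs. Its second arc must be a loop at the other end of the lower strand from y. That end is therefore z.

By symmetry, an upper strand also joins y to z. This is impossible, since K is connected and b = 3. ∎

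## 6. Proof of Theorem C

Suppose that d ≥ 3 and that E has a genus 2 Heegaard surface. Sweep out E by copies Σ_s of it, running from a spine of the handlebody at s = 0 to the union of ∂E and an arc at s = 1.

Put this sweepout in general position with T_t, as in [8]. The pairs (s, t) at which the surfaces are tangent form a finite graph, the *graphic*. An edge records one centre or saddle tangency, and a crossing records two. Each line s = const contains at most one vertex. Among the vertices we count points where such a line is tangent to an edge, and points on t = 0 or t = 1 where Σ_s is not transverse to a spine of V or W.

A *level* is a transverse intersection Σ_s ∩ T_t, viewed in T. Two levels are *adjacent* if their regions of the graphic share an edge. Adjacent levels can be isotoped to be disjoint.

### Low, high and clean levels

A *cut disc* is a disc in one of the two bridge balls that meets K once and has essential boundary in T.

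An essential curve γ disjoint from the boundary of a lower cut disc C is V-near. To see this, note that each side of ∂C contains an odd number of punctures, hence at least three. So each side of C contains a whole strand. Take a bridge disc for such a strand on the side away from γ. Surger it off C along unpunctured innermost and outermost subdiscs of C. The resulting trace misses γ.

In this section, call a level *low* if it contains the boundary of a lower compressing disc or cut disc. Define *high* similarly, and call the remaining levels *clean*. By the previous paragraph,

$$\text{every essential curve of a low level, or of a level adjacent to one, is }V\text{-near.} \tag{5}$$

The same holds for high levels and W. By (1), a low level and a high level cannot be equal or adjacent.

### The odd curves of a level

For a level, let O be the set of isotopy classes of non-trivial curves, including peripheral ones, that occur an odd number of times. Since ∂E lies on one side of Σ_s, the set O bounds a unique subsurface B ⊂ T missing ∂T. Every component of B has negative Euler characteristic. Put e = −χ(B).

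Since B is planar, e ≡ |O| mod 2. If 0 < e < 2b − 2, then O contains an essential curve.

A saddle changes a level by a band move. A neighbourhood of the band and the curves it touches is a pair of pants Q. Call the saddle *essential* if all three curves of ∂Q are non-trivial. Crossing an edge of the graphic leaves O unchanged unless the tangency is an essential saddle. In that case O changes to O + ∂Q (mod 2), and B gains or loses Q. Thus e changes by exactly one.

Near t = 0 every curve of a level bounds a disc in V. So such a level is low, or is clean with e = 0. The corresponding statement holds near t = 1.

**Lemma 7.** *Fix s, and let t < t′ be clean levels. Suppose the tangencies between them occur one at a time and include m essential saddles. Then there are integers j, j′ ≥ 0 with*

$$j+m+j'\le2,\qquad j\equiv e(t),\quad j'\equiv e(t')\pmod 2.$$

*If j = 0, then O(t) bounds disjoint annuli in V. Each annulus joins either two essential curves or the peripheral curves at the two ends of a strand. The same holds for j′, O(t′) and W.*

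*Proof.* Choose levels t = t₀ < ⋯ < t_k = t′ separating the tangencies. Compress Σ_s along all trivial circles in these levels, innermost first. Discard components that miss all these levels. The chosen levels cut the remaining surface Σ* into pieces.

No piece is a disc. Between two chosen levels this holds because T is incompressible in T × I. Below t and above t′ it holds because those levels are clean and meridians are not null-homotopic. So every piece has χ ≤ 0. Also −χ(Σ*) ≤ 2, since Σ* comes from compressing a genus 2 surface.

Let −j and −j′ be the Euler characteristics of the parts below t and above t′. Each essential saddle contributes a pair of pants, which gives the inequality. The Euler characteristic of an orientable surface has the parity of its number of boundary curves, which gives the congruences.

If j = 0, the pieces below t are annuli. Cancel adjacent parallel boundary curves in pairs, by attaching annuli of T and pushing them into V. After discarding closed components we have disjoint annuli bounded by O(t). An annulus from an essential curve to a peripheral curve would give a cut disc, contradicting cleanness. Two distinct peripheral curves are homologous in V, up to sign, only if they belong to the same strand. ∎

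### Reduction to one crossing

Let X be the set of s having a clean level with e ≤ 1. Let Y be the set of s having a clean level with e ≥ 3. Both sets are open.

For s near 0, some level consists of trivial circles, so s ∈ X. For s near 1, some level consists of trivial circles and one peripheral curve at each puncture. There e = 2b − 2 ≥ 4, so s ∈ Y.

The sets X and Y are disjoint. Otherwise, apply Lemma 7 at a generic s in their intersection. It gives m = 2 and j = j′ = 0. The two values of e are then even and differ by at most 2, which is impossible.

Suppose s ∉ X ∪ Y. Every clean level on this line has e = 2, the first level is low, and the last is high. So the line contains a *passage*: a sequence of consecutive levels that begins low, ends high, and is clean in between.

A passage must contain a vertex of the graphic. Otherwise it contains at least one clean level, and O is constant on its clean levels because e is. An essential curve of O is then both V-near and W-near by (5).

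Therefore X ∪ Y omits only finitely many values. Choose s₀ in the closure of both sets. It lies in neither. A clean region with e ≤ 1 and a clean region with e ≥ 3 abut the unique vertex on the line s = s₀, from opposite sides of that line.

This vertex is not on t = 0 or t = 1, where clean regions have e = 0. Since e changes by at most one across an edge, the vertex is a crossing of two essential saddles, and the two regions are opposite. Call them R₁ and R₃, according to their values e = 1 and e = 3. The line s = s₀ passes through the other two regions, first R₋ and then R₊. Both have e = 2.

Use the same subscripts for O and B. Then B₁ is a pair of pants Q. The levels R₋ and R₊ arise from the level R₁ by two disjoint bands, one each, with associated pairs of pants Q₋ and Q₊. Up to isotopy,

$$B_\pm=Q\cup Q_\pm\subset B_3,\qquad O_\pm=\partial Q+\partial Q_\pm .$$

Since T is planar, each of Q₋ and Q₊ shares at most one boundary curve with Q.

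The vertex lies in a passage. So R₋ is low or clean, and R₊ is high or clean. By (5) and the constancy of O along the clean levels on either side of the vertex,

$$\text{essential curves of }O_-\text{ are }V\text{-near, and those of }O_+\text{ are }W\text{-near.} \tag{6}$$

If R₋ is clean, apply Lemma 7 to R₋ and R₁ on a nearby line. Here m = 1 and j′ is odd, so j = 0. Thus O₋ bounds annuli in V as in Lemma 7. In particular it contains an even number of peripheral curves. If R₊ is clean, the same holds for O₊ in W.

**Claim.** *If R₋ is clean and B₋ is connected, then ∂B₋ has exactly two peripheral curves, and B₋ contains the boundary of a compressing disc in V. The same holds for R₊, B₊ and W.*

*Proof.* The surface B₋ is a four-holed sphere. Its boundary is not entirely peripheral, since T has at least six punctures. If it had no peripheral curve, all three curves of ∂Q would be essential. One of them would lie in both O₋ and O₊, contradicting (1) and (6).

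So ∂B₋ consists of two peripheral curves, at the ends of one lower strand, and two essential curves δ, δ′ that bound an annulus A ⊂ V. Enlarge B₋ by the collars of its two punctures.

Take a bridge disc D for that strand with |D ∩ A| minimal. No circle of D ∩ A is essential in A, since R₋ is clean. Circles and arcs that are inessential in A can be removed by surgering D. So D ∩ A consists of spanning arcs of A.

If there are none, the trace α of D lies in B₋, and so does ∂N(α). Otherwise, take an outermost subdisc of D that misses the tube. It meets T in an arc from δ to δ′, which lies in B₋. Cutting A along this subdisc gives a disc whose boundary lies in B₋ and encloses the two punctures. ∎

### The contradiction

If R₋ is low or B₋ is connected, every essential curve of O₃ is V-near. This follows from (5), or from the Claim and B₋ ⊂ B₃. The corresponding statement holds for R₊ and W. The set O₃ contains an essential curve, since 3 < 2b − 2. By (1) and symmetry, we may therefore assume that R₊ is clean and B₊ is disconnected. Then ∂Q ⊂ O₊.

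Let γ be an essential curve of ∂Q. It is W-near by (6), so it is not V-near. By (5), R₋ is clean. By (6), γ ∉ O₋, so γ is the curve shared by Q and Q₋.

This applies to every essential curve of ∂Q. So the other two curves of ∂Q are peripheral; call them μ₁ and μ₂. The Claim applies to B₋. Hence a lower strand joins μ₁ to μ₂, and ∂Q₋ has no peripheral curve.

Since O₊ has an even number of peripheral curves, ∂Q₊ has zero or two. If it has none, an upper strand also joins μ₁ to μ₂. This is impossible because K is connected.

So ∂Q₊ has exactly one essential curve ε, and ε ≠ γ. If the two bands touch no common curve of the level R₁, then Q₋ and Q₊ are disjoint. If they do touch a common curve, then ∂Q₋ and ∂Q₊ share a class, which must be ε. In either case ε can be isotoped off B₋ = Q ∪ Q₋.

By the Claim, ε is V-near. By (6), it is W-near. This contradicts (1) and proves Theorem C. ∎

## 7. Proof of Theorem A

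We use three published results. The terms *stabilized*, *perturbed*, *removable* and *cancellable* are as in [1, §3]. A perturbed bridge surface can be replaced by one that meets the knot fewer times. A removable bridge surface for a knot gives a Heegaard surface of the same genus for its exterior.

**(F1)** If E contains an essential torus, then d ≤ 2 [10, Theorem 5.7].

**(F2)** Suppose a knot with irreducible and ∂-irreducible exterior has a genus g bridge surface that is not stabilized, perturbed or removable. Then the ambient manifold can be cut along a possibly empty family of *thin* surfaces into pieces, each with a *thick* bridge surface. All these surfaces have genus at most g. The thin surfaces are essential in the exterior. The thick surfaces are separating, strongly irreducible, unperturbed and not removable. See [6, 9] and [1, Theorem 3.1].

**(F3)** If (F2) gives no thin surface, the thick surface is strongly ∂-irreducible or cancellable. In the cancellable case it can be isotoped to contain the knot. It then meets the exterior in an essential surface G, which caps off to an incompressible surface in the filling along ∂G. See [1, §3.2 and Lemma 3.3].

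The exterior E is irreducible and ∂-irreducible, and it is atoroidal by (F1). Proposition 5 shows that

$$\text{no admissible surface has genus at most one.} \tag{7}$$

If K(r) were reducible or toroidal, a reducing sphere or incompressible torus meeting K* minimally would give an essential surface contradicting (7). So K(r) is irreducible and atoroidal.

Suppose K(r) has Heegaard genus g ≤ 2. Choose a genus g bridge surface that meets K* minimally. It is neither stabilized nor perturbed, and by Theorem C it is not removable. Apply (F2). We claim that there is an admissible surface of slope r and genus 2 with n ≥ 2, and that g = 2.

*Suppose there are thin surfaces.* Each has genus 2, by (7) and because E has no essential sphere or torus. Each compression body between a thick surface and a thin surface is therefore a product. So a thin surface separates K(r) into two handlebodies. It must meet K*, since otherwise it would compress in E on the side missing K*. As it separates, it meets K* at least twice. This proves the claim in this case.

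*Suppose there are none.* If the thick surface is cancellable, consider the surface G of (F3). It has no disc component, so each component has genus at most one. By (7), its slope is meridional. Since S³ contains no incompressible torus, G is an essential meridional annulus. Then K is composite and E contains an essential torus, contradicting (F1). So the thick surface is strongly ∂-irreducible. It is admissible with n ≥ 2, and it has genus 2 by (7).

This proves the claim, and hence part (1). Proposition 5 now gives

$$3\le b\le \Delta b\le 2+\frac4n\le4 .$$

Thus Δ = 1 and b ≤ 4. Proposition 6 gives d = 3. This proves part (2).

By geometrization, a closed orientable irreducible atoroidal 3-manifold is hyperbolic or small Seifert fibered. A small Seifert fibered space has Heegaard genus at most 2. The last statement of Theorem A follows. ∎

**Sharpness.** A minimal bridge sphere with b ≥ 3 and d ≤ 1 yields an essential meridional planar surface [6]. Tunnel number one knots have no such surface [4]. By Theorem C, every tunnel number one knot of bridge number at least 3 therefore has d_C = 2.

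Two such knots are the (3,4) torus knot and the hyperbolic (−2,3,7) pretzel knot. The first has a reducible surgery. The second has lens space surgeries (18 and 19) and toroidal surgeries (16, 37/2 and 20). So Theorem C is optimal, and each of the three conclusions of Theorem A(1) fails for some knot with d = 2.

## References

Numbered results of [1] refer to the arXiv version.

1. R. Blair, M. Campisi, J. Johnson, S. A. Taylor, M. Tomova, *Exceptional and cosmetic surgeries on knots*, Math. Ann. 367 (2017), 581–622; arXiv:1209.0197.
2. R. Blair, M. Campisi, J. Johnson, S. A. Taylor, M. Tomova, *Genus bounds bridge number for high distance knots*, arXiv:1211.4787.
3. D. Gabai, *Foliations and the topology of 3-manifolds III*, J. Differential Geom. 26 (1987).
4. C. McA. Gordon, A. W. Reid, *Tangle decompositions of tunnel number one knots and links*, J. Knot Theory Ramifications 4 (1995).
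5. C. Grove, *Cabling conjecture for small bridge number*, preprint.
6. C. Hayashi, K. Shimokawa, *Thin position of a pair (3-manifold, 1-submanifold)*, Pacific J. Math. 197 (2001).
7. J. Johnson, *Bounding the stable genera of Heegaard splittings from below*, J. Topol. 3 (2010).
8. H. Rubinstein, M. Scharlemann, *Comparing Heegaard splittings of non-Haken 3-manifolds*, Topology 35 (1996).
9. S. A. Taylor, M. Tomova, *C-essential surfaces in (3-manifold, graph) pairs*, Comm. Anal. Geom. 21 (2013).
10. M. Tomova, *Multiple bridge surfaces restrict knot distance*, Algebr. Geom. Topol. 7 (2007); arXiv:math/0511139.
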